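\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Beating Coxeter triangulations in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choudhary, Kachanovich and Wintraecken conjectured that no triangulation of
$\R^d$ has simplex quality of higher order than $d^{-1/2}$, or relative
Delaunay protection of higher order than $d^{-2}$, the values attained by
Coxeter triangulations. We disprove both conjectures. One construction is
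periodic and has normalized fatness at least $1/\sqrt{2e}-o(1)$, which is best
possible up to a constant factor. Another is an explicit self-similar Delaunay
triangulation with thickness $\Omega(d^{-1/4}/\sqrt{\log d})$ and relative
protection $\Omega(d^{-3/2}/\log d)$.
\end{abstract}

\section{Problem definition}

Many algorithms in high dimensions begin with a triangulation of the ambient
space, and their guarantees depend on its worst simplex. The regular simplex
would be the ideal element, but it does not tile $\R^d$ for $d\ge3$. In this
paper we ask how much quality must be given up as $d$ grows.

A \emph{triangulation} of $\R^d$ is a locally finite, face-to-face tiling by
$d$-simplices. It is \emph{periodic} if it is invariant under a lattice of
full rank. We use the following measures, which go back to
Whitney~\cite{Whitney} and to Boissonnat, Dyer and Ghosh~\cite{BDG13}, and are
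normalized in the manner of~\cite{CKW}.

\begin{definition}
Let $\sigma$ be a $d$-simplex with longest edge $L$, and let $\Delta$ be the
regular $d$-simplex with edge $L$. The \emph{fatness} of $\sigma$ is
$(\vol\sigma/\vol\Delta)^{1/d}$. Its \emph{thickness} is its smallest altitude
divided by the altitude of $\Delta$. If $\sigma$ belongs to the Delaunay
triangulation of a point set, its \emph{relative protection} is the distance
from its circumball to the remaining points, divided by its circumradius.
For a triangulation, each measure is the infimum over its $d$-simplices.
\end{definition}

The Coxeter triangulation $\tilde A_d$ has fatness and thickness of order
$d^{-1/2}$ and relative protection of order $d^{-2}$. Choudhary, Kachanovich
and Wintraecken~\cite{CKW} proved this, and conjectured that these orders are
optimal among triangulations of Euclidean space. That is, they conjectured
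negative answers to the following two questions.

\begin{problem}\label{pro:quality}
Are there triangulations of $\R^d$ whose quality is not $O(d^{-1/2})$?
\end{problem}

\begin{problem}\label{pro:protection}
Are there Delaunay triangulations of $\R^d$ whose relative protection is not
$O(d^{-2})$?
\end{problem}

We answer both questions affirmatively, with two constructions. The first
(Theorem~\ref{thm:periodic}) is periodic, its simplices all have comparable
diameters, and its fatness is bounded below by an absolute constant. Since
fatness never exceeds $1$, this determines the optimal order. The second
(Theorem~\ref{thm:graded}) has simplices that grow with their distance from the
origin. It improves on $\tilde A_d$ by a power of $d$ in fatness, thickness and
relative protection at once. Two further quality measures considered
in~\cite{CKW}, the aspect ratio and the radius ratio, are not improved here.

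Section~\ref{sec:motivation} explains where these measures are used, and
Section~\ref{sec:background} reviews earlier work. Section~\ref{sec:quality}
collects three facts about the quality of simplices. The constructions occupy
Section~\ref{sec:constructions}, and Section~\ref{sec:eval} compares them and
lists what remains open.

\section{Motivation}\label{sec:motivation}

Under the name of fullness, fatness is the quantity that Whitney~\cite{Whitney}
controlled in order to triangulate smooth manifolds. It is also the measure
used in current work on subdivision schemes in arbitrary
dimension~\cite{BDGW26}. Thickness governs piecewise linear interpolation,
because the reciprocal of an altitude is the length of the gradient of a
barycentric coordinate. Protection tells how far the points, or the metric, can
be perturbed before a Delaunay triangulation changes~\cite{BDG13}.

For fixed $d$ it is enough to know that these quantities are positive. Their
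dependence on $d$ matters once an algorithm is required to run in time
polynomial in the dimension, as in the manifold tracing of Boissonnat,
Kachanovich and Wintraecken~\cite{BKW21}. Such algorithms work with
$\tilde A_d$ and its affine images. Problems~\ref{pro:quality}
and~\ref{pro:protection} ask whether the resulting losses belong to Euclidean
space itself, or only to this choice of triangulation.

\section{Background}\label{sec:background}

\subsection{Triangulations from groups and lattices}

Coxeter~\cite{Coxeter} classified the simplices that tile $\R^d$ by repeated
reflection in their facets. The tiling of type $\tilde A_d$ is the Delaunay
triangulation of the lattice $A_d^*$, and is an affine image of Freudenthal's
triangulation~\cite{Freudenthal}. All Coxeter triangulations have quality
$O(d^{-1/2})$, and the relative protection of $\tilde A_d$ is
\[
\sqrt{1+\frac{24}{d^2+2d}}-1\sim\frac{12}{d^2};
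\]
see~\cite{CKW}. Choudhary and Ghosh~\cite{CG} examined a one-parameter family
of distorted grids, and found that $A_d^*$ is its best member for both
thickness and protection. We know of no earlier triangulation that improves the
order of any of the three measures.

Triangulations whose simplices change scale geometrically have long been used
to compute fixed points~\cite{Todd}. Our second construction is of this kind.
It fills the chambers of a reflection group by advancing one vertex at a time,
as in the tent pitching of \"Ung\"or and Sheffer~\cite{US}.

\subsection{Removing slivers}

A different approach starts from a well-spaced point set and removes the nearly
flat simplices, or \emph{slivers}, from its Delaunay triangulation. Cheng
\emph{et al.}~\cite{CDEFT} do this by assigning weights to the points.
Chew~\cite{Chew} and Li and Teng~\cite{LT} insert new points at positions that
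avoid a bounded number of forbidden regions. Boissonnat, Dyer and
Ghosh~\cite{BDG14} perturb the points, and obtain thickness and protection
$2^{-O(d^3)}$, far below the values for $\tilde A_d$. On the other hand, the
volume of a \emph{typical} random simplex is well understood, by work of
Miles~\cite{Miles} and, for Poisson--Delaunay simplices in high dimensions, of
Gusakova and Th\"ale~\cite{GT}.

Our first construction uses all three of these ideas: weights, forbidden
regions, and random points. The new step is to choose the weights so that the
inserted points in any one simplex come from a nested family of sets. This
keeps their number small, and every simplex then has nearly the volume of a
typical random one, on the scale of $d$th roots.

\section{Quality of Simplices}\label{sec:quality}

We write $\omega_d$ for the volume of the unit ball. The regular simplex with
edge $L$ has volume
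\begin{equation}\label{eq:regular}
\frac{\sqrt{d+1}}{d!}\Bigl(\frac{L}{\sqrt2}\Bigr)^d,
\end{equation}
the largest possible for a simplex of diameter $L$.

\subsection{Volume}

Our first lemma is not needed later, but it shows why the familiar lattice
constructions all agree with the conjecture.

\begin{lemma}
If the vertices of a triangulation form a lattice of covolume $V$, and every
$d$-simplex has volume $V/d!$, then the fatness is $O(d^{-1/2})$.
\end{lemma}

\begin{proof}
Let $L$ be the supremum of the diameters of the simplices. If $L=\infty$ the
fatness is zero. Otherwise the balls of radius $L$ about the lattice points
cover space, so $V\le\omega_dL^d$. By~\eqref{eq:regular} the fatness is at most
$\sqrt2\,\omega_d^{1/d}=O(d^{-1/2})$.
\end{proof}

Random points span much larger volumes. We will need the following standard
estimate (compare~\cite{Miles}).

\begin{lemma}\label{lem:moment}
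Let $y$ be uniform in a unit ball of $\R^d$, let $J$ be a positive even
integer, and let $E$ be an affine subspace of codimension at least $q>J$. Then
\[
\mathbb{E}\,\dist(y,E)^{-J}\le\Bigl(\frac{d}{q-J}\Bigr)^{J/2}.
\]
\end{lemma}

\begin{proof}
Enlarge $E$ to have codimension exactly $q$, center the ball at the origin, and
let $Y$ be the projection of $y$ to the orthogonal complement of the direction
of $E$. The density of $Y$ is radial and nonincreasing. Among balls of a given
radius, the one centered at the origin is therefore the most likely to
contain~$Y$, and we may assume $0\in E$. Then $\dist(y,E)^2=|Y|^2$ has the beta
distribution with parameters $q/2$ and $(d-q)/2+1$, so that
\[
\mathbb{E}\,|Y|^{-J}=\prod_{i=1}^{J/2}\frac{d+2-2i}{q-2i}
\le\Bigl(\frac{d}{q-J}\Bigr)^{J/2}.\qedhere
\]
\end{proof}

\subsection{A test for protection}

If $\sigma$ has circumcenter $c$ and circumradius $R$, its \emph{power
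function} is $\pi_\sigma(y)=|y-c|^2-R^2$.

\begin{lemma}\label{lem:test}
Let $\mathcal T$ be a locally finite family of $d$-simplices that covers $\R^d$
and has vertex set $Q$, and let $0<\gamma\le1$. Suppose that
$\pi_\sigma(y)\ge\gamma R^2$ whenever $\sigma\in\mathcal T$ has circumradius
$R$ and $y\in Q$ is not a vertex of $\sigma$. Then $\mathcal T$ is the Delaunay
triangulation of $Q$, and its relative protection is at least $\gamma/3$.
\end{lemma}

\begin{proof}
For distinct $\sigma,\sigma'\in\mathcal T$ the function
$\pi_\sigma-\pi_{\sigma'}$ is affine. It is zero at their common vertices,
negative at the other vertices of $\sigma$, and positive at the other vertices
of $\sigma'$. Hence $\sigma\cap\sigma'$ is the convex hull of the common
vertices, and $\mathcal T$ is a triangulation. Its circumballs contain no other
points of $Q$, and $\sqrt{1+\gamma}\ge1+\gamma/3$.
\end{proof}

\section{Constructions}\label{sec:constructions}

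The two constructions are independent, and each has its own notation.

\subsection{A periodic triangulation with constant fatness}

We start from a random periodic point set $P$. Some of its Delaunay simplices
may be extremely flat. However, we can arrange that \emph{every} nearby set of
somewhat fewer than $d$ points spans a large volume. We therefore add weighted
points near the centroids of all larger nearby sets, so that these sets no
longer span faces. Each final simplex will have mostly old vertices, and $o(d)$
new ones whose effect on the volume is a factor $e^{-o(d)}$.

Throughout this subsection $d$ is sufficiently large. We put
\[
k=\lceil d^{1/3}\rceil,\qquad J=2\lceil d^{1/8}\rceil,\qquad n=d+1-J,
\]
\[
\delta=\exp(-d^{3/4}),\qquad \rho=\delta d^{-3k},\qquad \zeta=\delta d^{-8k},
\qquad \eps_j=5\rho\,(10d)^{j-n}\quad(n\le j\le d+k).
\]
Then $d+k-n<2k$, and consequently
\begin{equation}\label{eq:eps}
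4d\,\eps_j\le\delta\qquad(n\le j\le d+k).
\end{equation}

\paragraph{The new points.}
Write $b(S)$ for the centroid of a finite set $S\subset\R^d$. A \emph{flag} is
a sequence of finite sets $A\subset S_1\subsetneq\dots\subsetneq S_r$, with
$r\ge1$, such that
\[
|A|\le n<|S_1|,\qquad |S_r|\le d+k,\qquad d+1-2k\le|A|\le d+1-r .
\]
It is \emph{complete} if $|A|+r=d+1$. The first two conditions force $r<2k$, so
the lower bound on $|A|$ is automatic when $|A|+r=d+1$. An initial segment
$A,S_1,\dots,S_i$ of a flag is again a flag.

\begin{lemma}\label{lem:steiner}
To each $S\subset\R^d$ with $n<|S|\le d+k$ one can assign a point $p(S)$ with
$|p(S)-b(S)|\le\rho$, so that every flag satisfies
\[
\dist\bigl(p(S_r),\ \aff(A\cup\{p(S_1),\dots,p(S_{r-1})\})\bigr)>\zeta .
\]
The assignment can be made Borel measurable and compatible with translations.
\end{lemma}

\begin{proof}
We use induction on $|S|$. A flag that ends in $S$ has $|S\setminus A|\le3k$.
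It is determined by listing the elements of
$S_1\setminus A,\ S_2\setminus S_1,\dots$ consecutively and marking where each
group ends. As $|S|\le2d$, there are at most
$\sum_{q\le3k}(4d)^q\le d^{4k}$ such flags.

For each of them the affine hull in the statement is already defined. It is
spanned by at most $d$ points, so it lies in a hyperplane. Its closed
$\zeta$-neighborhood thus occupies at most a fraction
$2\zeta\omega_{d-1}/(\rho\,\omega_d)\le d\zeta/\rho=d^{1-5k}$ of the ball of
radius $\rho$ about $b(S)$. Since $d^{4k}d^{1-5k}<1$, the allowed positions
contain a nonempty open set. Fix, once and for all, a dense sequence
$\xi_1,\xi_2,\dots$ in the ball of radius $\rho$ about the origin, and let
$p(S)$ be the first allowed point $b(S)+\xi_i$.
\end{proof}

The \emph{simplex of a complete flag} is
$\conv(A\cup\{p(S_1),\dots,p(S_r)\})$.

\paragraph{The old points.}
The Minkowski--Hlawka theorem~\cite{Rogers} states that a bounded Jordan
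measurable set of volume less than $V$ in $\R^d$, $d\ge2$, contains no nonzero
point of some lattice of covolume $V$. We may therefore fix a lattice $\Lambda$
of covolume $4^d\omega_d$ whose nonzero vectors are all longer than~$3$. Call a
set $S$ a \emph{cluster} if $n<|S|\le d+k$ and $S$ lies in a closed ball of
radius $1-1/d$.

\begin{lemma}\label{lem:sample}
There is a discrete $\Lambda$-invariant set $P\subset\R^d$ with the following
properties.
\begin{itemize}
\item[(a)] Every point of $\R^d$ is within distance $1-2/d$ of $P$.
\item[(b)] For every $c\in\R^d$ and $0\le t\le1-2/d$, at most $d+k$ points
$v\in P$ satisfy $t^2\le|v-c|^2\le t^2+\delta$.
\item[(c)] If a complete flag ends in a cluster contained in $P$, then its
simplex has volume at least $\exp(-d/2-2d^{15/16})/d!$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $4^dd^2$ independent uniform points in the torus $\R^d/\Lambda$, and let
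$P$ be their preimage. We show that each property holds with probability
tending to $1$. Two observations will be used repeatedly.

First, for $0<\alpha\le1$, a maximal $\alpha$-separated subset of the torus has
at most $(8/\alpha)^d$ points, by comparison of volumes. We fix such a set and
call its preimage the \emph{$\alpha$-net}.

Second, a closed unit ball $B$ embeds in the torus and takes up a fraction
$4^{-d}$ of it. So the expected number of ordered $q$-tuples of distinct points
of $P\cap B$ with a given Borel property is at most $d^{2q}$ times the
probability that $q$ independent uniform points of $B$ have that property.

\smallskip
(a) A given ball of radius $1-3/d$ misses $P$ with probability at most
$\exp(-d^2(1-3/d)^d)\le\exp(-d^2/21)$. Take a union bound over the balls
centered on the $(1/d)$-net, of which there are at most $(8d)^d$
modulo~$\Lambda$.

\smallskip
(b) Suppose that $d+k+1$ points lie in such a shell. They are within $1-1/d$
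of $c$. Choose $c'$ in the $\delta$-net with $|c-c'|\le\delta$, and let
$i=\lfloor t^2/\delta\rfloor$. Then our points lie in the unit ball about $c'$,
and satisfy
\[
(i-2)\delta\le|v-c'|^2\le(i+4)\delta .
\]
A uniform point of that ball satisfies these inequalities with probability at
most $3d\delta$, since the derivative of $u^{d/2}$ on $[0,1]$ is at most $d/2$.
Summing over $c'$ and $i$, the probability that (b) fails is at most
\[
(8/\delta)^d\,(2/\delta)\,(3d^3\delta)^{d+k+1}=\delta^k e^{O(d\log d)} .
\]
This tends to zero because $k\log(1/\delta)\ge d^{13/12}$.

\smallskip
(c) List the elements of $A$, then those of $S_1\setminus A$, then those of
$S_2\setminus S_1$, and so on. The flag is determined by this list and by its
\emph{pattern}, the set of sizes $\{|A|,|S_1|,\dots,|S_r|\}$. There are at most
$2^{2d}$ patterns. Fix one, and suppose for the moment that the listed points
are independent and uniform in a unit ball.

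Let $z_0,\dots,z_d$ be the points of $A$ followed by $p(S_1),\dots,p(S_r)$. Put
$E_i=\aff(z_0,\dots,z_{i-1})$ and $h_i=\dist(z_i,E_i)$, so the simplex has
volume $h_1\cdots h_d/d!$. For $1\le i\le d-J$ define
\[
H_i=\begin{cases}
h_i&\text{if }i<|A|,\\
|S|\,\dist(b(S),E_i)&\text{if }z_i=p(S),\ S\in\{S_1,\dots,S_r\}.
\end{cases}
\]
Let $y$ be $z_i$ in the first case, and the last listed element of $S$ in the
second. The points listed before $y$ determine $E_i$ and
$H_1,\dots,H_{i-1}$. Moreover $|S|\,b(S)$ is the sum of $y$ and earlier points.
So in both cases $H_i$ is the distance from $y$ to an affine subspace that is
determined by the earlier points and has codimension at least $d-i+1>J$.
Applying Lemma~\ref{lem:moment} conditionally, for $i=d-J,\dots,1$ in turn,
gives
\[
\mathbb{E}\,(H_1\cdots H_{d-J})^{-J}
\le\Bigl(\frac{d^{\,d-J}}{(d-J)!}\Bigr)^{J/2}\le e^{dJ/2}.
\]
By Markov's inequality,
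\begin{equation}\label{eq:H}
H_1\cdots H_{d-J}\ge\exp(-d/2-d^{15/16})
\end{equation}
except with probability $\exp(-Jd^{15/16})\le\exp(-2d^{17/16})$.

Every cluster lies in a unit ball centered on the $(1/d)$-net, and $p$ commutes
with translations. Hence the probability that~\eqref{eq:H} fails for some
listed complete flag ending in a cluster of $P$ is at most
$(8d)^d\,2^{2d}\,d^{4d}\exp(-2d^{17/16})$, which tends to zero.

It remains to pass from the $H_i$ to the $h_i$. Suppose $i\le d-J$ and
$z_i=p(S)$, and put $D=\dist(b(S),E_i)$. Lemma~\ref{lem:steiner} gives
$h_i\ge\max(\zeta,D-\rho)$. By considering $D\le2\rho$ and $D>2\rho$
separately, we get
\[
h_i\ge\frac{\zeta}{2\rho}\,D\ge d^{-6k}H_i .
\]
There are fewer than $2k$ such indices. The last $J$ vertices are all of the
form $p(S)$, because $|A|\le n$, so for them $h_i>\zeta$. Therefore
\[
h_1\cdots h_d\ge d^{-12k^2}\,\zeta^J\,H_1\cdots H_{d-J}.
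\]
Since $d^{-12k^2}\zeta^J=\exp(-O(d^{7/8}))$, property (c) follows
from~\eqref{eq:H}.
\end{proof}

\paragraph{The weights.}
Fix $P$ as in Lemma~\ref{lem:sample}. Our \emph{sites} are the points of $P$,
with weight $0$, and the points $p(S)$ for all clusters $S\subset P$, with
weight
\[
w(S)=\frac1{|S|}\sum_{v\in S}|v-b(S)|^2-\eps_{|S|}.
\]
The weighted sites are $\Lambda$-invariant and fall into finitely many orbits.
A site at position $x$ with weight $w$ is \emph{active} at $c\in\R^d$ if it
minimizes $|x-c|^2+w$ among all sites. As $c$ varies, the convex hulls of the
active sites form the weighted Delaunay subdivision~\cite{Aurenhammer}. This is
the projection of the lower convex hull of the points $(x,|x|^2+w)$, and is a
locally finite, face-to-face, $\Lambda$-invariant tiling of $\R^d$ by convex
polytopes.

\begin{lemma}\label{lem:nested}
For any $c$, the active sites lie within distance $1$ of $c$. The clusters
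whose sites are active form a chain under inclusion. At most $n$ points of $P$
are active, and they belong to every cluster of the chain.
\end{lemma}

\begin{proof}
Let $t=\dist(c,P)\le1-2/d$. For $v\in P$ and clusters $S\subset P$ put
\[
f(v)=|v-c|^2-t^2\ge0,\qquad f(S)=|p(S)-c|^2+w(S)-t^2 .
\]
The active sites are those at which $f$ takes its minimum value $\mu$, and
$\mu\le0$. The mean of $|v-c|^2$ over $S$ equals $|b(S)-c|^2$ plus the mean of
$|v-b(S)|^2$. So if $|b(S)-c|\le2$, then
\begin{equation}\label{eq:f}
\Bigl|f(S)+\eps_{|S|}-\frac1{|S|}\sum_{v\in S}f(v)\Bigr|
=\bigl|\,|p(S)-c|^2-|b(S)-c|^2\bigr|\le5\rho=\eps_n .
\end{equation}

For $n\le j\le d+k$ let $N_j=\{v\in P: f(v)\le4d\eps_j\}$. We claim that
\begin{equation}\label{eq:claim}
|N_j|>j\quad\Longrightarrow\quad\mu<-2\eps_j .
\end{equation}
Indeed, let $U\subset N_j$ have $j+1$ elements. By~\eqref{eq:eps} and
Lemma~\ref{lem:sample}(b) we have $j+1\le d+k$. Also $U$ lies within distance
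$\sqrt{t^2+\delta}\le1-1/d$ of $c$. Thus $U$ is a cluster, and~\eqref{eq:f}
gives
\[
\mu\le f(U)\le4d\eps_j-10d\eps_j+\eps_n<-2\eps_j .
\]

Now let the site of $S$ be active, and let $j=|S|$. Since $f(S)\le0$ and
$w(S)\ge-\eps_j$, we have $|p(S)-c|^2\le t^2+\eps_j\le1$. In
particular~\eqref{eq:f} applies, and
\[
0\ge\mu=f(S)\ge\frac1j\sum_{v\in S}f(v)-2\eps_j .
\]
It follows that $\mu\ge-2\eps_j$, and that $f(v)\le2j\eps_j\le4d\eps_j$ for all
$v\in S$. The first fact gives $|N_j|\le j$ by~\eqref{eq:claim}, and the second
gives $S\subset N_j$. Hence $S=N_j$. The sets $N_j$ are nested, so the active
clusters form a chain.

Finally, if $v\in P$ is active then $f(v)=\mu=0$. Such a point is at distance
$t$ from $c$ and lies in every $N_j$. Since $\mu=0$, \eqref{eq:claim} gives
$|N_n|\le n$.
\end{proof}

Some cells of the subdivision may not be simplices. To triangulate them, order
the $\Lambda$-orbits of the vertices. A cell has diameter at most $2$, so its
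vertices lie in distinct orbits and inherit an order. Working upward in
dimension, cone each cell from its first vertex over the triangulations of its
facets not containing that vertex. This is the pulling
refinement~\cite{DRS}. It is face-to-face and $\Lambda$-invariant, and it uses
no new vertices.

\begin{theorem}\label{thm:periodic}
For all sufficiently large $d$ there is a periodic triangulation of $\R^d$ in
which every $d$-simplex lies in a unit ball and has volume at least
$\exp(-d/2-2d^{15/16})/d!$. Its fatness is at least
\[
\frac1{\sqrt{2e}}-O(d^{-1/16}),
\]
and all its $d$-simplices have diameter between $0.85$ and $2$.
\end{theorem}

\begin{proof}
The vertices of any $d$-simplex are the positions of $d+1$ sites that are active
at a common point $c$. By Lemma~\ref{lem:nested}, the simplex lies in the unit
ball about $c$, and it is the simplex of a complete flag ending in a cluster of
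$P$. Lemma~\ref{lem:sample}(c) bounds its volume. Comparing
with~\eqref{eq:regular} for $L\le2$ gives the fatness. Since~\eqref{eq:regular}
is also an upper bound for the volume, $L\ge\sqrt{2/e}-o(1)>0.85$.
\end{proof}

Using $\tilde A_d$ in the finitely many remaining dimensions, we obtain the
optimal order of fatness.

\begin{corollary}
There is an absolute constant $c_0>0$ such that, for every $d$, some periodic
triangulation of $\R^d$ has fatness at least $c_0$.\qed
\end{corollary}

\subsection{A self-similar Delaunay triangulation}

Here we place points along the rays of a reflection group, at radii that grow
geometrically and are staggered from one kind of ray to the next. The group
acts on blocks of $s$ coordinates. Large blocks give narrow chambers, while
small blocks give large circumspheres, and the two effects balance at
$s\approx\sqrt d$.

Let $d\ge400$, and put
\[
s=\lfloor\sqrt d\rfloor,\qquad m=\lceil d/s\rceil,\qquad\eta=1/d,\qquad
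M=\sqrt d\,\ln d .
\]
Since $m\le1.2\sqrt d$ and $\ln d>5.5$, we have
\begin{equation}\label{eq:M}
\eta\le\frac1{20s},\qquad 2s\le M,\qquad s+m\sum_{k=1}^s\frac1k\le M .
\end{equation}
The triangulation is built in four steps.
\begin{enumerate}
\item Split the coordinates $0,\dots,d-1$ into $m$ consecutive blocks of size
at most $s$. Let $G$ be the group generated by sign changes and by permutations
within blocks.

\item If $j$ is the $k$th coordinate of its block, let $u_j$ be the unit vector
with entries $1/\sqrt k$ in the first $k$ coordinates of that block and zeros
elsewhere. These $d$ vectors span the cone $C$ of all points whose coordinates
are nonnegative and nonincreasing within each block. The images of $C$ under
$G$ cover $\R^d$.

\item Extend the indices by $u_{j+d}=u_j$, and put $v_j=e^{j\eta}u_j$ for
$j\ge0$. The vertex set is $Q=\{0\}\cup\{gv_j: g\in G,\ j\ge0\}$.

\item Let $\mathcal T$ consist of the images under $G$ of the simplices
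\[
\sigma_*=\conv(0,v_0,\dots,v_{d-1}),\qquad
\sigma_n=\conv(v_n,v_{n+1},\dots,v_{n+d})\quad(n\ge0).
\]
\end{enumerate}

Put $K_n=\conv(0,v_n,\dots,v_{n+d-1})$, so that $K_0=\sigma_*$. The point $v_n$
lies on the edge of $K_{n+1}$ from $0$ to $v_{n+d}=e\,v_n$, and splitting this
edge divides $K_{n+1}$ into $K_n$ and $\sigma_n$. The $K_n$ exhaust $C$, so
$\mathcal T$ is a locally finite covering of $\R^d$. Since
$\sigma_{n+d}=e\,\sigma_n$, it contains at most $d+1$ shapes up to similarity.

By symmetry it suffices to examine one simplex $\sigma=\sigma_*$ or
$\sigma=\sigma_n$. Rescale the whole configuration so that the shortest nonzero
vertex of $\sigma$ has length $e^{-1/2}$. For each $j\in\{0,\dots,d-1\}$, the
simplex now has a vertex $e^{\tau_j}u_j$ with $-\frac12\le\tau_j<\frac12$, and
the $\tau_j$ run through the values $-\frac12+i\eta$, $0\le i<d$. The remaining
vertex is $0$ if $\sigma=\sigma_*$. If $\sigma=\sigma_n$ it is
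$e^{1/2}u_{j_0}$, where $\tau_{j_0}=-\frac12$. Every nonzero point of $Q$ has
the form $e^\tau gu_j$ with $\tau\equiv\tau_j\pmod1$, and $\tau\ge\tau_j$ when
$\sigma=\sigma_*$.

Let $a=0$ if $\sigma=\sigma_*$ and $a=1$ otherwise, and put
\[
F(\tau)=e^\tau+ae^{-\tau},\qquad\varphi_j=F(\tau_j).
\]
Then $0.6<\varphi_j<2.26$. Define $c$ by the equations
$2\langle c,u_j\rangle=\varphi_j$. The function
$|y|^2-2\langle c,y\rangle+a$ vanishes at all vertices of $\sigma$, so it is
$\pi_\sigma$. Thus $c$ is the circumcenter, and the circumradius $R$ satisfies
$R^2=|c|^2-a$.

When we work within one block of size $\ell$, we renumber its indices as
$1,\dots,\ell$.

\begin{lemma}\label{lem:center}
The coordinates $\gamma_1,\dots,\gamma_\ell$ of $2c$ in any block satisfy
\[
\frac{0.24}{\sqrt k}\le\gamma_k\le\frac{2.4}{\sqrt k}\quad(1\le k\le\ell),
\qquad
\gamma_k-\gamma_{k+1}\ge\frac1{10\,k^{3/2}}\quad(1\le k<\ell).
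\]
In particular $R^2\le1.5\,M$.
\end{lemma}

\begin{proof}
We have $\gamma_k=\sqrt k\,\varphi_k-\sqrt{k-1}\,\varphi_{k-1}$, where the last
term is omitted for $k=1$. For neighboring indices in the block,
\begin{equation}\label{eq:neighbor}
\varphi_{k\pm1}\le F(\tau_k\pm\eta)
=\varphi_k\cosh\eta\pm F'(\tau_k)\sinh\eta,
\qquad|F'(\tau_k)|\le\varphi_k .
\end{equation}
Indeed, for $a=0$ we have $\tau_{k\pm1}=\tau_k\pm\eta$. For $a=1$ the number
$\tau_{k\pm1}$ is a representative of $\tau_k\pm\eta$ modulo $1$ with least
absolute value, and $F=2\cosh$. It follows that the ratio of two neighboring
values of $\varphi$ is at most $e^\eta$. As $\eta\le1/(20k)$,
\[
\frac{0.4}{\sqrt k}\le\sqrt k-e^{\eta}\sqrt{k-1}
\le\frac{\gamma_k}{\varphi_k}
\le\sqrt k-e^{-\eta}\sqrt{k-1}\le\frac{1.05}{\sqrt k}.
\]
This proves the first assertion. With~\eqref{eq:M} it gives
$R^2\le|c|^2\le1.5\,M$.

For the second assertion let $x=1/k$, so that $\eta\le x/20$. We use
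\[
\sqrt{1+x}+\sqrt{1-x}\le2-\frac{x^2}4,\qquad
\sqrt{1+x}-\sqrt{1-x}\le\sqrt2\,x,
\]
together with $\cosh\eta\le1+\eta^2$ and $\sqrt2\sinh\eta\le1.5\,\eta$.
By~\eqref{eq:neighbor},
\begin{align*}
\gamma_k-\gamma_{k+1}
&=\sqrt k\,\bigl(2\varphi_k-\sqrt{1+x}\,\varphi_{k+1}
  -\sqrt{1-x}\,\varphi_{k-1}\bigr)\\
&\ge\sqrt k\,\varphi_k\Bigl(2-\bigl(2-\tfrac{x^2}4\bigr)(1+\eta^2)
  -1.5\,x\eta\Bigr)
\ge0.17\,\sqrt k\,\varphi_k\,x^2\ge\frac1{10\,k^{3/2}}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:power}
If $y\in Q$ is not a vertex of $\sigma$, then $\pi_\sigma(y)\ge1/(17d)$.
\end{lemma}

\begin{proof}
If $y=0$, then $\sigma\ne\sigma_*$ and $\pi_\sigma(y)=1$. Otherwise write
$y=e^\tau gu_j$. Then
\begin{equation}\label{eq:split}
\pi_\sigma(y)=(e^\tau-e^{\tau_j})(e^\tau-ae^{-\tau_j})
+e^\tau\langle2c,\,u_j-gu_j\rangle .
\end{equation}

Let $j$ be the $k$th index of its block. Then $\sqrt k\,\langle2c,gu_j\rangle$
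is a signed sum of $k$ distinct terms $\gamma_i$. The $\gamma_i$ are positive
and decreasing by Lemma~\ref{lem:center}, so this sum is largest when
$gu_j=u_j$. Any other choice loses at least $\gamma_k-\gamma_{k+1}$ if it uses
different indices, and at least $2\gamma_k$ if it only changes signs. So the
second term of~\eqref{eq:split} is nonnegative, and it is at least
$e^\tau/(10k^2)$ when $gu_j\ne u_j$.

Suppose first that $e^\tau u_j$ is a vertex of $\sigma$. Then the first term
of~\eqref{eq:split} vanishes, $gu_j\ne u_j$, and $\tau\ge-\frac12$. Hence
$\pi_\sigma(y)\ge e^{-1/2}/(10s^2)\ge1/(17d)$.

If $e^\tau u_j$ is not a vertex of $\sigma$, then $|\tau-\tau_j|\ge1$, and we
bound the first term instead. There are three cases.
\begin{itemize}
\item If $a=0$, then $\tau\ge\frac12$ and both factors are at least $1$.
\item If $a=1$ and $\tau\ge\frac12+\eta$, the factors are at least
$e^{1/2}(1-1/e)\ge1$ and $e^{1/2}(e^\eta-1)\ge\eta$.
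\item If $a=1$ and $\tau\le-\frac12-\eta$, both factors are negative. Their
absolute values are at least $e^{-1/2}(1-1/e)\ge\frac13$ and
$e^{-1/2}(1-e^{-\eta})\ge\eta/2$.
\end{itemize}
In each case $\pi_\sigma(y)\ge1/(6d)$.
\end{proof}

\begin{lemma}\label{lem:altitude}
Every altitude of $\sigma$ is at least $1/(2.6\sqrt{eM})$.
\end{lemma}

\begin{proof}
Write $x=\sum_j\mu_j(x)u_j$. Within a block,
$\mu_k(x)=\sqrt k\,(x_k-x_{k+1})$, where $x_{\ell+1}=0$. Put
\[
\lambda_j=e^{-\tau_j}\mu_j,\qquad\psi=\sum_j\lambda_j .
\]
Then $|\nabla\lambda_j|\le\sqrt{2es}\le\sqrt{eM}$.

The $k$th coordinate of $\nabla\psi$ in a block is
$\sqrt k\,e^{-\tau_k}-\sqrt{k-1}\,e^{-\tau_{k-1}}$. If $k=1$ or
$\tau_{k-1}=\tau_k-\eta$, this equals
$e^{-\tau_k}(\sqrt k-e^\eta\sqrt{k-1})$, which lies between $0$ and
$\sqrt{e/k}$. Among all the blocks there is at most one other coordinate, the
one with index $j_0$, and its absolute value is at most $\sqrt{es}$.
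By~\eqref{eq:M}, $|\nabla\psi|\le\sqrt{eM}$.

The barycentric coordinates of $\sigma_*$ are the $\lambda_j$ and $1-\psi$.
Those of $\sigma_n$ are the $\lambda_j$ with $j\ne j_0$, together with
\[
\frac{\psi-1}{e-1}\qquad\text{and}\qquad\lambda_{j_0}-e\,\frac{\psi-1}{e-1}
\]
for the outer and inner vertices on the ray of $u_{j_0}$. All their gradients
have length at most $(1+\frac e{e-1})\sqrt{eM}\le2.6\sqrt{eM}$, and the
altitudes are the reciprocals of these lengths.
\end{proof}

We can now answer Problem~\ref{pro:protection}, and
Problem~\ref{pro:quality} for thickness.

\begin{theorem}\label{thm:graded}
For every $d\ge400$, the family $\mathcal T$ is a Delaunay triangulation of
$\R^d$ whose relative protection, thickness and fatness are at least
\[
\frac1{80\,d^{3/2}\ln d},\qquad
\frac1{15\,d^{1/4}\sqrt{\ln d}},\qquad
\frac{0.4}{d^{1/4}},
\]
respectively.
\end{theorem}

\begin{proof}
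By Lemmas~\ref{lem:center} and~\ref{lem:power}, we may apply
Lemma~\ref{lem:test} with $\gamma=1/(25.5\,dM)$. So $\mathcal T$ is a Delaunay
triangulation with relative protection at least $1/(80\,dM)$.

The rescaled simplex $\sigma$ has longest edge $L\le2\sqrt e$, and the altitude
of the regular simplex with edge $L$ is less than $L$. By
Lemma~\ref{lem:altitude}, the thickness is at least
$1/(5.2\,e\sqrt M)\ge1/(15\sqrt M)$.

The vectors $u_j$ form a triangular matrix with determinant at least
$s^{-d/2}$, and $\sum_j\tau_j=-\frac12$. Also
$\vol\sigma_n=(e-1)\vol K_n$. Thus $\vol\sigma\ge e^{-1/2}s^{-d/2}/d!$ in all
cases, and~\eqref{eq:regular} gives the bound on fatness.
\end{proof}

\section{Evaluation of the constructions}\label{sec:eval}

Table~\ref{tab:quality} compares the two constructions with $\tilde A_d$.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}
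\hline
Construction & periodic & fatness & thickness & relative protection\\
\hline\hline
Theorem~\ref{thm:periodic} & yes & $\Theta(1)$ & --- & ---\\
Theorem~\ref{thm:graded} & no & $\Omega(d^{-1/4})$
  & $\Omega(d^{-1/4}/\sqrt{\log d})$ & $\Omega(d^{-3/2}/\log d)$\\
\hline\hline
Coxeter $\tilde A_d$~\cite{CKW} & yes & $\Theta(d^{-1/2})$
  & $\Theta(d^{-1/2})$ & $\Theta(d^{-2})$\\
\hline\hline
Regular simplex & & $1$ & $1$ & \\
\hline
\end{tabular}
\caption{Worst-case quality as $d\to\infty$. A dash means that no bound is
claimed.}
\label{tab:quality}
\end{table}

Both improvements are asymptotic, and we have not tried to make them take
effect in small dimensions. The periodic triangulation is not explicit, and its
simplices, though large in volume, may have very short altitudes. The
self-similar triangulation is explicit, but its simplices are unbounded in
size. Thus for fatness the conjecture fails even among periodic triangulations
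with simplices of comparable size, whereas our counterexample for thickness and
protection relies on grading.

The following questions remain open.
\begin{enumerate}
\item Can a periodic triangulation have thickness of higher order than
$d^{-1/2}$, or relative protection of higher order than $d^{-2}$?

\item The aspect ratio and the radius ratio compare the smallest altitude and
the inradius, respectively, with the circumradius. Is $d^{-1/2}$ the optimal
order for their normalized versions?

\item Are the exponents $1/4$ and $3/2$ in Theorem~\ref{thm:graded} optimal?

\item Does the best possible fatness tend to a limit as $d\to\infty$? If so,
the limit lies between $1/\sqrt{2e}\approx0.429$ and $1$.

\item Is there a periodic triangulation of constant fatness in which the
simplex containing a given point can be found in time polynomial in $d$?
\end{enumerate}

\end{document}
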